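\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[breaklinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\HH}{\mathbb H}
\newcommand{\bp}{\bar\partial}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}

\begin{document}
\title{Finsler spacetimes and their initial value problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the initial value problem of the Finsler gravity equation of Pfeifer and Wohlfarth, assuming neither a symmetry nor a Berwald or Landsberg condition. For every analytic Lorentzian metric $g$ we prove local existence and uniqueness of analytic solutions $L=e^{u(x,y)}g(y,y)$ on the whole cone of timelike directions, in vacuum or coupled to a collisionless gas. The initial value of $u$ is small, its time derivative is free, and there are no constraints. For data which are analytic across the light cone the solutions are $C^3$ up to that cone. Hence, with the present definition of Finsler spacetimes, the field equation does not determine the causal structure. One more derivative changes the outcome: an analytic vacuum solution which is $C^4$ at the light cone, and metric to first order on one spacelike hypersurface, is a Ricci flat Lorentzian metric everywhere.
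\end{abstract}

\section{Introduction}
General relativity makes predictions because the geometry at one instant fixes the geometry at later times. Pfeifer and Wohlfarth replaced its metric clock by a Finsler length measure and derived a scalar field equation on the tangent bundle, which is equivalent to the Einstein equations if the length measure is metric throughout spacetime \cite{PWproc,PW}. Coupled to a kinetic gas \cite{HPVgas}, this equation has become a candidate for a geometric explanation of dark energy \cite{PVFP}. To judge such proposals one has to know what it predicts from initial data. This problem was posed by Hohmann, Pfeifer and Voicu \cite{HPV} and, to our knowledge, has remained open.

Here we solve it for analytic Finsler spacetimes with quadratic light cones which are initially close to metric geometry. We obtain:
\begin{itemize}
\item existence and uniqueness for prescribed light cones, with or without a gas (Theorem \ref{thm:cauchy}),
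\item $C^3$ regularity of the solutions at the light cone (Theorem \ref{thm:reg}),
\item the Einstein equations from metric \emph{initial data} alone, for vacuum solutions which are $C^4$ at the light cone or obey the original smoothness axiom of \cite{PWproc} (Theorem \ref{thm:rigid}),
\item and exact non-Landsberg vacuum solutions around every analytic metric, including the Schwarzschild and Robertson--Walker metrics, for which \cite{PWproc} proposed a first order treatment (Section \ref{sec:vac}).
\end{itemize}

The exact non-metric vacuum solutions known to us belong to special families of Berwald or Landsberg type \cite{Heefer,HPRF,VBP,PV}; the velocity dependence of the cosmological solution in \cite{PVFP} is found numerically. Analytic existence theory applies locally in the tangent bundle, as noted in \cite{JSV}, but this does not produce a complete cone of observers. Closest to our methods are the theorems of Javaloyes, S\'anchez and Villase\~nor \cite{JSV} and of Pfeifer and Villase\~nor \cite{PV}. They use the maximum principle and non-integer exponents at the light cone to reduce the vacuum equation to Ricci flatness when the Landsberg term is absent. We keep this term, which contributes to the highest derivatives. Tomasiello \cite{Tom} identified the linearized curvature scalar with the Fronsdal operator and found perturbative modes which the dynamics fail to remove. We also borrow ideas from elliptic theory on asymptotically hyperbolic spaces \cite{GL,Mazzeo}, the obstruction argument of Fefferman and Graham \cite{FG}, and Nelson's analytic vectors \cite{Nelson}.

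\section{Finsler geometry}
Let $M$ be a connected four-dimensional manifold. We use induced coordinates $(x,y)$ on $TM$ and write $\partial_a=\partial/\partial x^a$, $\bp_a=\partial/\partial y^a$. Throughout, $L=F^2$ is the two-homogeneous square of the Finsler function. Its metric, spray and curvature scalar are
\begin{gather*}
g^L_{ab}=\tfrac12\bp_a\bp_bL,\qquad G^a=\tfrac14g^{Lab}(y^c\partial_c\bp_bL-\partial_bL),\\
\mathcal R=2\partial_aG^a-y^b\partial_b\bp_aG^a+2G^b\bp_b\bp_aG^a-\bp_bG^a\,\bp_aG^b .
\end{gather*}
The dynamical derivative acts on functions by $\nabla=y^a\partial_a-2G^a\bp_a$; on a covector $V_a$ it contains the further term $-\bp_aG^b\,V_b$. The traces of the Cartan and Landsberg tensors are $C_a=\frac12\bp_a\log|\det g^L|$ and $P_a=\nabla C_a$. With the horizontal Chern derivative denoted by a bar, the field equation and the Liouville equation of a gas with zero-homogeneous distribution function $\varphi$ read \cite{PW,HPV,HPVgas,PVFP}
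\begin{align}
\G[L]:=\tfrac12g^{Lab}\bp_a\bp_b\mathcal R-\frac{3\mathcal R}{L}+g^{Lab}\big(P_{a|b}-P_aP_b+\bp_a\nabla P_b\big)&=\kappa\varphi,\label{eq:field}\\
\nabla\varphi&=0 .\label{eq:gas}
\end{align}
The scalar called $R$ in \cite{HPV,PVFP} is $-\mathcal R$. We identify a Lorentzian metric $g$ with the function $g(y,y)$, and have
\begin{equation}\label{eq:metric}
\G[g]=\operatorname{Scal}_g-3\operatorname{Ric}_g(y,y)/g(y,y).
\end{equation}
Taking a trace shows that $\G[g]=0$ is equivalent to $\operatorname{Ric}_g=0$.

We need the linearization for $L=\eta+h$, where $\eta=\operatorname{diag}(1,-1,-1,-1)$. Put $X=y^a\partial_a$, $W=\partial^a\bp_a$, $T=\bp^a\bp_a$ and $\Box=\partial^a\partial_a$, so that $[T,X]=2W$ and $[W,X]=\Box$. To first order $G_a=\frac14(X\bp_ah-\partial_ah)$, and therefore
\begin{equation}\label{eq:lin0}
\mathcal R=-\tfrac12\big(\Box-XW+\tfrac12X^2T\big)h,\qquad C_a=\tfrac14\bp_aTh,\qquad P_a=\tfrac14X\bp_aTh .
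\end{equation}
The Landsberg term in \eqref{eq:field} becomes $\frac14(X^2T^2+3XWT)h$. With $TX^2=X^2T+4XW+2\Box$ we find
\begin{equation}\label{eq:lin}
8\,\G^{(1)}h=\big(TX^2T+4W^2-6\Box T\big)h+\frac{1}{\eta(y,y)}\big(12\Box-12XW+6X^2T\big)h .
\end{equation}

\section{Causality}
We adopt the definition now used in Finsler gravity \cite{HPVmath,PVFP,PV}. A \emph{Finsler spacetime} has an open conic subbundle $\mathcal T\subset TM$ with connected fibres such that
\begin{itemize}
\item $L$ is smooth and positive on $\mathcal T$, and $g^L$ has signature $(+,-,-,-)$ there,
\item $L$ extends continuously by zero to the light cone $\partial\mathcal T$.
\end{itemize}
The field equations are imposed on $\mathcal T$. We call $L$ \emph{of class $C^m$ at the light cone} if, in terms of the components $y^a$ in some smooth local frame, $L$ and all its $x$-derivatives extend as $C^m$ functions of $y$ to $\overline{\mathcal T}_x\setminus\{0\}$. The \emph{original smoothness axiom} \cite{PWproc} asks instead that $F^r=|\tilde L|$ for some $r\geq2$ and some smooth function $\tilde L$ on the slit tangent bundle.

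Our solutions have the form $L=e^ug$, where $g$ is an analytic time oriented Lorentzian metric, $\mathcal T$ is its future cone, and $u$ is zero-homogeneous and bounded on each fibre. In an analytic orthonormal frame $e_a$ of $g$, the function $u(x,\cdot)$ lives on the shell of observers
\[
\HH=\{y:\ \eta(y,y)=1,\ y^0>0\}.
\]
This is hyperbolic space. We write $D$ for its Levi-Civita derivative, $\Delta$ for its Laplacian, and
\[
\gamma=y^0,\qquad v^i=y^i/\gamma,\qquad \varrho=1-|v|^2=\gamma^{-2}.
\]
The velocities $v$ fill the unit ball, whose boundary $S^2=\{\varrho=0\}$ is the light cone.

Let $B^m_s=\gamma^{-s}C^{m,1/2}(\HH)$, with the uniform H\"older norms of the hyperbolic metric. Then $B^m_0$ is a Banach algebra, $B^m_s$ is a module over it, and the pullback $\Lambda^*$ by a Lorentz transformation is bounded on these spaces. We call a function or tensor field $f(x,\cdot)$ \emph{admissible in $B^m_s$} if
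\[
(x,\Lambda)\longmapsto\Lambda^*f(x,\cdot)\in B^m_s
\]
is real analytic. It suffices to check this near $\Lambda=1$, and the notion does not depend on the frame.

Let $\mathcal C$ be the algebra of tensor fields on $\HH$ generated, by products, contractions and index permutations, from the metric and the fields $w/\gamma$ with
\begin{equation}\label{eq:w}
w\in\{\,y^a,\quad dy^a,\quad y^ady^b-y^bdy^a,\quad dy^a\wedge dy^b\,\}.
\end{equation}
These $w$ are the parts of the constant forms $e^a$ and $e^a\wedge e^b$ in the splitting $\mathbb Ry\oplus T_y\HH$. The algebra has three properties.
\begin{itemize}
\item[(C1)] In polar coordinates $y=(\cosh\rho,\omega\sinh\rho)$ the orthonormal components of $w$ are linear combinations of $1,\cosh\rho,\sinh\rho$ with coefficients locally analytic in $\omega$. So the elements of $\mathcal C$ are bounded and have analytic limits on $S^2$. Since $D\,dy^a$ is $y^a$ times the metric, $\mathcal C$ is closed under $D$.
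\item[(C2)] The elements of $\mathcal C$ are admissible in every $B^m_0$. Indeed $\Lambda^*(w/\gamma)$ is the quotient of $(\Lambda^*w)/\gamma$ and $(\Lambda^*\gamma)/\gamma$, and both are polynomial in $\Lambda$ with coefficients in $\mathcal C$.
\item[(C3)] $\mathcal C$ contains $v^i$, $\varrho$, $d\varrho/\varrho$ and $\gamma\,dv^i$. Hence a smooth function $b$ on the closed ball satisfies $D^jb=O(1/\gamma)$ for $j\geq1$.
\end{itemize}
By (C3), a function which is \emph{analytic across the cone}, that is, analytic in $(x,v)$ near the closed ball, is admissible in every $B^m_0$. The equilibrium distribution $e^{-\beta\gamma}$ with $\beta>0$ is admissible in every $B^m_s$. Finally the boosts $K_i=\partial_{v^i}-v^iv^j\partial_{v^j}$ satisfy
\begin{equation}\label{eq:trade}
Df=\frac{dy^i}{\gamma}\,K_if,\qquad \varrho\,\partial_{v^i}=\varrho K_i+v^iv^jK_j,\qquad K_i\varrho=-2v^i\varrho .
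\end{equation}

\section{Observers}\label{sec:obs}
In the field equation, the second time derivative of $L$ is acted on by an operator on the shell of observers. We now show that this operator is invertible on bounded functions, but rigid on functions which are sufficiently regular at the light cone.

In this section we allow $\gamma=k(y)$ for any future causal covector $k\neq0$, and put $\mu=\eta^{ab}k_ak_b$ and $Y=\operatorname{grad}\gamma$. Then $|D\gamma|^2=\gamma^2-\mu$ and $\Delta\gamma=3\gamma$. On functions homogeneous of degree $d$, the operators $T$ and $k^a\bp_a$ restrict to $d(d+2)-\Delta$ and $\gamma d-Y$ on $\HH$. For $h=f(k_ax^a)\,\eta(y,y)\,\psi(y)$ with zero-homogeneous $\psi$, equation \eqref{eq:lin} thus gives $8\,\G^{(1)}h=f''A\psi$, where
\begin{equation}\label{eq:A}
A=(\Delta-8)\gamma^2(\Delta-8)+4Y^2-6(\gamma^2-\mu)\Delta+24\gamma^2-28\mu .
\end{equation}
We connect $A$ to an operator which factorizes:
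\[
A_\theta=\theta A+(1-\theta)\,\gamma(\Delta-5)(\Delta-15)\gamma,\qquad 0\leq\theta\leq1 .
\]
Each $\gamma^{-2}A_\theta$ equals $\Delta^2$ plus lower order terms, whose coefficients are bounded with all derivatives, uniformly in $k$ and $\theta$. So interior Schauder estimates hold uniformly on unit balls.

\begin{lemma}\label{lem:pos}
$A_\theta$ is symmetric, and $\int\psi A_\theta\psi\geq45\int\gamma^2\psi^2$ for compactly supported $\psi$.
\end{lemma}
\begin{proof}
For $\theta=0$ this is clear. For $\theta=1$ we use $4Y^2\psi-6|D\gamma|^2\Delta\psi=\operatorname{div}\big(4(Y\psi)D\gamma-6|D\gamma|^2D\psi\big)$, which shows symmetry and
\[
\int\psi A\psi=\int\gamma^2\big((8-\Delta)\psi\big)^2+\int\big(6|D\gamma|^2|D\psi|^2-4(Y\psi)^2\big)+\int(24\gamma^2-28\mu)\psi^2 .
\]
The second integral is nonnegative. The third is at least $-4\int\gamma^2\psi^2$, as $\mu\leq\gamma^2$. Moreover
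\[
\int\gamma^2\psi\,(8-\Delta)\psi=\int\big(8\gamma^2\psi^2+|D(\gamma\psi)|^2-|D\gamma|^2\psi^2\big)\geq7\int\gamma^2\psi^2 ,
\]
so by the Cauchy--Schwarz inequality the first integral is at least $49\int\gamma^2\psi^2$.
\end{proof}

For timelike $k$ we may take $\gamma=y^0$ and separate variables. Let $p_\ell(y^1,y^2,y^3)$ be a harmonic homogeneous polynomial of degree $\ell$. For real $m$ set $\psi_m=p_\ell\gamma^m$ and $d=\ell+m$. Then
\[
\Delta\psi_m=d(d+2)\psi_m-m(m-1)\psi_{m-2},\qquad Y\psi_m=d\,\psi_{m+1}-m\,\psi_{m-1}.
\]
Inserting this in \eqref{eq:A} gives $A\psi_m=I(d)\psi_{m+2}+b\,\psi_m+c\,\psi_{m-2}$ with
\begin{equation}\label{eq:Ibc}
\begin{split}
I(d)&=(d-2)(d+6)(d^2+4d-2),\\
b&=-2(d^2+2d-9)\,m(m+1)+4\ell(\ell+1)-12,\\
c&=(m+1)m(m-1)(m-2).
\end{split}
\end{equation}
Write $I_j,b_j,c_j$ for these polynomials at $d=2-2j$, $m=d-\ell$, and let $\vartheta=\varrho\,\partial_\varrho$. It follows that
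\begin{equation}\label{eq:ode}
A\big(p_\ell\gamma^{2-\ell}f(\varrho)\big)=p_\ell\gamma^{4-\ell}\big(I_\vartheta+\varrho\,b_\vartheta+\varrho^2c_\vartheta\big)f .
\end{equation}
The light cone $\varrho=0$ is a regular singular point of this ordinary differential operator, with exponents
\begin{equation}\label{eq:exp}
0,\qquad 2-\sqrt{3/2}\in(0,1),\qquad 2+\sqrt{3/2}\in(3,4),\qquad 4 .
\end{equation}
The operators $A_\theta$ have the same form and the same $I$, because $I(d)=\big((d+1)(d+3)-5\big)\big((d+1)(d+3)-15\big)$.

\begin{lemma}\label{lem:liou}
Let $k$ be timelike or null, and let $0\leq s<2+\sqrt6$. If $A_\theta\psi=0$ and $|\psi|\leq C\gamma^{-s}$, then $\psi=0$.
\end{lemma}
\begin{proof}
\emph{Timelike $k$.} Each spherical harmonic component $p_\ell\gamma^{2-\ell}f$ of $\psi$ is a bounded solution, so $f=O(\varrho)$. This excludes the first two exponents in \eqref{eq:exp}. The component is therefore $O(\gamma^{-4})$, together with its derivatives. This decay allows us to apply Lemma \ref{lem:pos}, and the component vanishes.

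\emph{Null $k$.} Choose half space coordinates $(\xi,z)\in\mathbb R^2\times(0,\infty)$ with $\gamma=1/z$ and volume element $z^{-3}d\xi\,dz$. With $E=-z\partial_z$ we have $\Delta=E^2+2E+z^2\Delta_\xi$ and $Y=\gamma E$. Hence
\[
\gamma^{-2}A_\theta=I(E)+z^2q_\theta(E)\Delta_\xi+z^4\Delta_\xi^2
\]
for a quadratic polynomial $q_\theta$. Let $\phi$ be the convolution in $\xi$ of $\partial_\xi^\beta\psi$, where $|\beta|=10$, with a test function. Then $\phi$ and all $\partial^\alpha_\xi\phi$ are solutions. The following bounds are uniform in $\xi$, and they extend to covariant derivatives by the interior estimates.

The interior estimates for $\psi$ give $\phi=O(z^{s-10})=O(z^{-5})$ as $z\to\infty$. As $z\to0$ all $\partial_\xi^\alpha\phi$ are bounded, since the derivatives can be moved to the test function. Thus $I(E)\phi=O(z^2)$. The kernel of $I(E)$ is spanned by
\begin{equation}\label{eq:powers}
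z^{-2},\qquad z^{2-\sqrt6},\qquad z^{2+\sqrt6},\qquad z^6,
\end{equation}
and the first two are unbounded, so variation of constants yields $\phi=O(z^2)$. The same holds for all $\partial_\xi^\alpha\phi$, and repeating the argument yields $\phi=O(z^4)$.

For $R\geq1$ let $\chi=\chi_0(\xi/R)$ be a cutoff which is one on $|\xi|\leq R$ and supported in $\Omega_R=\{|\xi|\leq2R\}$. Lemma \ref{lem:pos}, symmetry and $A_\theta\phi=0$ give
\[
45\,\|\gamma\chi\phi\|^2_{L^2}\leq\int\chi\phi\,A_\theta(\chi\phi)=\tfrac12\int\phi\,[\chi,[A_\theta,\chi]]\,\phi .
\]
Each term of the double commutator contains two differentiated factors $\chi$, so its coefficients are $O\big(\gamma^2R^{-2}(z^2+z^4)\big)$. The function $\gamma(z^2+z^4)\min(z^4,z^{-5})$ has norm $O(R)$ in $L^2(\Omega_R)$. Consequently
\[
\|\gamma\chi\phi\|^2_{L^2}\leq CR^{-1}\|\gamma\phi\|_{L^2(\Omega_R)} .
\]
The last norm is $O(R)$, which shows $\gamma\phi\in L^2(\HH)$. The right hand side then tends to zero as $R\to\infty$, and $\phi=0$.

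So $\psi$ is a polynomial in $\xi$. Being bounded in $\xi$, it depends on $z$ only and is a combination of the powers \eqref{eq:powers}. None of them is $z^s$, so the bound $|\psi|\leq Cz^s$ on $(0,\infty)$ forces $\psi=0$.
\end{proof}

From now on $\gamma=y^0$ again.

\begin{proposition}\label{prop:iso}
For $0\leq s<2+\sqrt6$ the operator $\gamma^{-2}A:B^4_s\to B^0_s$ is an isomorphism.
\end{proposition}
\begin{proof}
We claim that $\|\psi\|_{B^4_s}\leq C\|\gamma^{-2}A_\theta\psi\|_{B^0_s}$, uniformly in $\theta$. By the Schauder estimates it suffices to bound $\sup\gamma^s|\psi|$. If this fails, there are $\theta_n$, functions $\phi_n$ and points $q_n$ with
\[
\sup\gamma^s|\phi_n|=1,\qquad(\gamma^s|\phi_n|)(q_n)\geq\tfrac12,\qquad\|\gamma^{-2}A_{\theta_n}\phi_n\|_{B^0_s}\to0 .
\]
Choose Lorentz transformations $\Lambda_n$ which map $o=(1,0,0,0)$ to $q_n$. The covectors $k_n=\Lambda_n^*\gamma/\gamma(q_n)$ are future causal and satisfy $k_n(o)=1$. Along a subsequence they converge to a causal $k\neq0$, and $\theta_n\to\theta$. The functions $\gamma(q_n)^s\Lambda_n^*\phi_n$ are bounded by $k_n(y)^{-s}$. Since $\gamma^{-2}A_\theta$ is Lorentz covariant and unchanged by rescaling the covector, a subsequence converges in $C^4_{\rm loc}$ to a solution of the homogeneous equation for $k$. The limit is bounded by $k(y)^{-s}$ and is nonzero at $o$. This contradicts Lemma \ref{lem:liou}.

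By the method of continuity it remains to prove surjectivity for $\theta=0$. Put $\nu=s-1\in[-1,1+\sqrt6)$. Then
\[
\Delta\gamma^{-\nu}=\big(\nu(\nu-2)-\nu(\nu+1)\varrho\big)\gamma^{-\nu}\leq\max\{\nu(\nu-2),-3\nu\}\,\gamma^{-\nu},
\]
and the maximum is less than $5$. So $\gamma^{-\nu}$ is a barrier for $5-\Delta$ and $15-\Delta$. Solving Dirichlet problems on growing balls, with the maximum principle and the Schauder estimates, shows that both operators map $B^{m+2}_\nu$ onto $B^m_\nu$. Hence $\gamma^{-1}(\Delta-5)(\Delta-15)\gamma$ maps $B^4_s$ onto $B^0_s$.
\end{proof}

\begin{proposition}\label{prop:quad}
Let $h$ be smooth and two-homogeneous on the future cone of $\eta$. Assume that $h$ is $C^4$ up to the light cone, or that $\eta(y,y)^nh$ is smooth up to the light cone for some integer $n\geq0$. If $A(h|_\HH)$ is the restriction of a quadratic form, then $h$ is a quadratic form.
\end{proposition}
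\begin{proof}
Let $p_\ell\gamma^{2-\ell}f(\varrho)$ be a spherical harmonic component of $h|_\HH$. The corresponding component of $h(1,v)$ is $p_\ell(v)f(\varrho)$. So at $\varrho=0$ either $f$ is $C^4$ or $\varrho^nf$ is smooth. By \eqref{eq:ode},
\[
(I_\vartheta+\varrho\,b_\vartheta+\varrho^2c_\vartheta)f=\sigma_1\varrho+\sigma_2\varrho^2 ,
\]
where $\sigma_1=0$ if $\ell\geq3$ and $\sigma_2=0$ if $\ell\geq1$. Frobenius theory gives
\[
f=\phi_0+\varrho^{2-\sqrt{3/2}}\phi_1+\varrho^{2+\sqrt{3/2}}\phi_2+\varrho^4\log\varrho\;\phi_3 ,
\]
with $\phi_i$ analytic at zero, and each of $\phi_1,\phi_2,\phi_3$ is either identically zero or nonzero at $\varrho=0$. Both regularity assumptions exclude the last three terms. Thus $f=\sum a_j\varrho^j$, and the orders one to four of the equation read
\begin{align*}
24a_1+6\ell(\ell-1)\,a_0&=\sigma_1,\\
96a_2+(22\ell^2-14\ell-12)\,a_1+\ell(\ell-1)(\ell-2)(\ell-3)\,a_0&=\sigma_2,\\
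24a_3+(22\ell^2+58\ell+24)\,a_2+(\ell-1)\ell(\ell+1)(\ell+2)\,a_1&=0,\\
(\ell+1)(\ell+2)\big[6a_3+(\ell+3)(\ell+4)\,a_2\big]&=0 .
\end{align*}
The coefficient $a_4$ is absent because $I_4=0$, so the last equation is an obstruction.

For $\ell\geq3$ the first three equations give
\begin{gather*}
a_1=-\frac{\ell(\ell-1)}{4}\,a_0,\qquad a_2=\frac{\ell(\ell-1)(3\ell^2+\ell-6)}{64}\,a_0,\\
a_3=-\frac{\ell(\ell-1)(25\ell^4+82\ell^3+7\ell^2-146\ell-72)}{768}\,a_0 .
\end{gather*}
With $\lambda=\ell(\ell+1)\geq12$ the obstruction becomes
\[
-\tfrac1{128}\,\lambda(\lambda-2)(19\lambda^2-86\lambda+72)\,a_0=0,
\]
and so $a_0=0$.

For $\ell\leq2$ we subtract a quadratic form from $h$ to arrange $a_0=0$, and also $a_1=0$ if $\ell=0$. This preserves the hypotheses, since $A$ maps quadratic forms to quadratic forms by \eqref{eq:Ibc}. For $\ell=2,1,0$ the obstruction then reads $90a_1=0$, $-\frac32a_1=0$ and $12a_2=0$ respectively. In each case $\sigma_1=\sigma_2=0$.

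Every remaining component is now bounded and annihilated by $A$. It vanishes by Lemma \ref{lem:liou}.
\end{proof}

\section{Gravity}
Let $\Sigma$ be an analytic spacelike hypersurface of $(M,g)$ and $t$ the signed distance from it. We use Gaussian coordinates and an orthonormal frame with $e_0=\partial_t$, so that $\gamma=dt(y)$. Let $Z$ stand for a coordinate derivative at fixed frame components $y^a$, or for one of the six generators $K$ of the Lorentz group on $\HH$. A product of $|J|$ such operators is written $Z^J$. We normalize the field equation by
\[
\E[u]=\varrho\,\G[e^ug].
\]
The next lemma shows that this normalization controls all nonlinear terms, however fast the observer moves.

\begin{lemma}\label{lem:str}
$\E[u]$ is a finite sum of complete contractions of
\begin{itemize}
\item analytic functions of $x$ and elements of $\mathcal C$,
\item tensors $D^jZ^Ju$ with $|J|\leq2$ and $j+|J|\leq6$,
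\item the functions $e^{-u}$ and $1/\delta$, where $\delta=\det(e^{-u}g^L)/\det\eta$ is a polynomial in $Du$ and $D^2u$ with constant term one.
\end{itemize}
The derivative $\partial_t^2u$ enters only through a term $\mathcal A_u\partial_t^2u$. Here $\mathcal A_u$ is a linear fourth order operator on $\HH$ whose coefficients are universal expressions in $\mathcal C$ and $u,Du,\dots,D^6u$. If $Du,\dots,D^6u$ are set to zero, it becomes $\frac18e^{-u}\gamma^{-2}A$.
\end{lemma}
\begin{proof}
By its definition, $\G[L]$ is a sum of contractions of $y$, $1/L$, $g^{Lab}$ and derivatives of $L$ of total order at most six. Each term contains exactly two $x$-derivatives. Let a semicolon denote the horizontal covariant derivative of the Levi-Civita connection $\Gamma$ of $g$. At the centre of normal coordinates of $g$,
\[
\partial_aL=Lu_{;a},\qquad\partial_a\partial_bL=L(u_{;ba}+u_{;a}u_{;b})+\partial_a\Gamma^c_{bd}\,y^d\,\bp_cL,
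\]
and $\partial\Gamma$ is linear in the Riemann tensor. So, besides purely vertical derivatives of $u$, each term of $\G$ contains exactly one of the following: one factor $\bp^ju_{;ab}$, two factors $\bp^ju_{;a}$, or one Riemann tensor.

Now split all indices along $\mathbb Ry\oplus T_y\HH$. For a zero-homogeneous function $f$, the parts of $\bp^jf$ are combinations of $Df,\dots,D^jf$ and the metric of $\HH$ with constant coefficients. We apply this to $u$ and to the frame components $u_{;a}$ and $u_{;ab}$. The latter are linear combinations of the $Z^Ju$, with $|J|\leq1$ and $|J|\leq2$ respectively, whose coefficients are analytic in $x$. Indeed the horizontal lift of $e_a$ is $e_a$ plus a combination of the $K$ given by the connection form.

What remains are the basis covectors in $u_{;a}e^a$ and $u_{;ab}\,e^a\otimes e^b$, and the two basis two-forms $e^a\wedge e^b$ in the Riemann tensor. Thus each term contains exactly two fields from the list \eqref{eq:w}, and the factor $\varrho=\gamma^{-2}$ turns them into elements of $\mathcal C$. The inverse metric $g^{Lab}$ accounts for $1/\delta$, and $\G[cL]=\G[L]/c$ for constants $c>0$ accounts for $e^{-u}$.

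Finally, $\partial_t^2u$ occurs only in $u_{;00}$, with coefficient one. The terms containing it are linear in it and free of the curvature of $g$. When the vertical derivatives of $u$ are set to zero they are given by the linearization \eqref{eq:A}.
\end{proof}

\begin{theorem}\label{thm:cauchy}
There is a universal $\epsilon>0$ with the following property. Let $(M,g)$ be any analytic time oriented Lorentzian manifold and $\Sigma$ an analytic spacelike hypersurface. On $\Sigma$ let $f_0,f_1$ be admissible in $B^4_0$, with $\|f_0(x,\cdot)\|_{B^6_0}<\epsilon$ for all $x$, and let $\varphi_0$ be admissible in $B^0_5$. Then near $\Sigma$ there is exactly one pair $(u,\varphi)$, admissible in $B^4_0$ and $B^0_5$ respectively, such that $L=e^ug$ and $\varphi$ solve \eqref{eq:field} and \eqref{eq:gas} with
\[
u|_\Sigma=f_0,\qquad\partial_tu|_\Sigma=f_1,\qquad\varphi|_\Sigma=\varphi_0 .
\]
The function $L$ is analytic on the whole future cone of $g$ and defines a Finsler spacetime. If $\varphi_0=0$, it is a vacuum solution.
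\end{theorem}
\begin{proof}
By Lemma \ref{lem:str} and Proposition \ref{prop:iso} we can choose $\epsilon$ so that $\|u\|_{B^6_0}<2\epsilon$ has two consequences: $g^L$ is Lorentzian with $\delta\geq\frac12$, and $\mathcal A_u:B^4_s\to B^0_s$ is invertible for $s=0$ and $s=21/5$.

\emph{Removing the highest vertical derivatives.} The first identity in \eqref{eq:trade} exchanges one $D$ for one $K$, with a coefficient in $\mathcal C$. We apply it to all factors $D^5Zu$, $D^5u$ and $D^6u$. Then $\E[u]$ contains only $D^jZ^Ju$ with $j\leq4$ and $|J|\leq2$. It is now an analytic $B^0_0$-valued function of $x$, of finitely many fields $c\in\mathcal C$, and of the elements $Z^Ju\in B^4_0$. It commutes with the simultaneous pullback of all these fields by a Lorentz transformation.

The Liouville equation contains one $x$-derivative in each term. By the argument of Lemma \ref{lem:str} and by \eqref{eq:trade}, $\gamma^{-1}\nabla\varphi$ equals $\partial_t\varphi$ plus a linear combination of the $Z\varphi$ with $Z\neq\partial_t$. The coefficients lie in $B^0_0$ and depend analytically and equivariantly on $x$, $c$, $u$ and $Zu$.

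\emph{The extended system.} Fix $x_0\in\Sigma$. We introduce unknowns $U(x,\Lambda)\in B^4_0$ and $\Phi(x,\Lambda)\in B^0_5$ which also depend on a Lorentz transformation $\Lambda$ near $1$. In both equations we replace $c$ by $\Lambda^*c$, and $K$ by the right invariant vector field
\[
\hat KU(x,\Lambda)=\tfrac{d}{d\tau}\big|_{\tau=0}\,U(x,e^{\tau K}\Lambda).
\]
As initial data we take $\Lambda^*f_0$, $\Lambda^*f_1$ and $\Lambda^*\varphi_0$. Since $\hat K\Lambda^*u=\Lambda^*Ku$, an admissible pair $(u,\varphi)$ solves the original problem if and only if $(\Lambda^*u,\Lambda^*\varphi)$ solves the extended one.

At $(x_0,1)$ the coefficient of $\partial_t^2U$ is the invertible operator $\mathcal A_{f_0}$. We can therefore solve for the highest time derivatives and obtain
\[
\partial_t^2U=\mathcal F_1,\qquad\partial_t\Phi=\mathcal F_2 .
\]
By (C2) the right hand sides are analytic maps between Banach spaces. Their arguments are $x$, $\Lambda$, the $(x,\Lambda)$-derivatives of $U$ up to order two other than $\partial_t^2U$, and those of $\Phi$ up to order one other than $\partial_t\Phi$. This is a Cauchy--Kovalevskaya system in ten variables.

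The Cauchy--Kovalevskaya theorem holds for unknowns with values in Banach spaces, with the classical proof. The Taylor coefficients of the solution are universal multilinear expressions, with nonnegative numerical coefficients, in those of the equation and the data. Their norms are thus dominated by the coefficients of the usual scalar majorant. We obtain a unique analytic solution $(U,\Phi)$ near $(x_0,1)$.

\emph{Return to spacetime.} For $\Lambda'$ near $1$, the substitution $U(x,\Lambda)\mapsto\Lambda'^*U(x,\Lambda\Lambda'^{-1})$, together with the same substitution for $\Phi$, preserves the extended system and its data. By uniqueness it fixes the solution. Setting $\Lambda'=\Lambda$ gives $U=\Lambda^*u$ and $\Phi=\Lambda^*\varphi$, where $u=U(\cdot,1)$ and $\varphi=\Phi(\cdot,1)$. This pair is the unique admissible solution near $x_0$. The local solutions have the same Taylor series in $t$ on overlaps, so they fit together near $\Sigma$.

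Evaluating $U$ at a point of $\HH$ shows that $u$ is analytic in $(x,y)$. Near $\Sigma$ we have $\|u\|_{B^6_0}<2\epsilon$. So $g^L$ is Lorentzian, and $L$ tends to zero at the light cone of $g$. If $\varphi_0=0$, the linear equation for $\Phi$ gives $\Phi=0$.
\end{proof}

\begin{theorem}\label{thm:reg}
If $f_0$ and $f_1$ are analytic across the cone, then near $\Sigma$ the solution of Theorem \ref{thm:cauchy} is of class $C^3$ at the light cone, and $g^L$ extends to the cone with Lorentzian signature.
\end{theorem}
\begin{proof}
If $u$ is analytic across the cone, then on the cone $g^L_{ab}=e^u(\eta_{ab}+y_a\bp_bu+y_b\bp_au)$. Its determinant is $-e^{4u}$, since $y$ is null and $y^a\bp_au=0$. So $\E[u]$ is analytic across the cone as well. We first construct such a function $\tilde u$, with the given initial data, for which $\E[\tilde u]=O(\varrho^3)$.

We start from $u=f_0+tf_1$. Suppose that $\E[u]=O(\varrho^j)$ for some $j\in\{0,1,2\}$, and let $a$ be analytic across the cone. By \eqref{eq:trade} we have $Z^J(\varrho^ja)=\varrho^ja_J$, where $a_J$ arises from $a$ by an analytic differential operator of order $|J|$ tangent to $\varrho=0$. By (C1) and (C3), the tensors $\varrho^{-j}D^i(\varrho^ja_J)$ and $a_J\,\varrho^{-j}D^i\varrho^j$ have the same analytic limit at the cone, and $D^iZ^Ju$ tends to zero for $i\geq1$. Lemma \ref{lem:str} now shows that
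\[
\varrho^{-j}\,\E[u+\varrho^ja]\,\big|_{\varrho=0}=0
\]
is an analytic second order equation for the restriction of $a$ to $M\times S^2$. It is affine in $\partial_t^2a$. The coefficient of $\partial_t^2a$ is $\frac18I(-2j)$ times the boundary value of $e^{-u-\varrho^ja}$, and $I(-2j)=24,96,24$ for $j=0,1,2$.

The classical Cauchy--Kovalevskaya theorem and the compactness of $S^2$ provide a solution with zero initial data near $\{x_0\}\times S^2$. We extend it harmonically in $v$ to the ball. The extension has zero initial data, and it is analytic across the cone because its spherical harmonic coefficients decay exponentially, locally uniformly for complex $x$. Then $\E[u+\varrho^ja]=O(\varrho^{j+1})$. Three steps produce $\tilde u$.

Now write $u=\tilde u+\zeta$ and let $s=21/5$. The error $\E[\tilde u]$ is admissible in $B^0_6\subset B^0_s$, and the gas lies in $B^0_5\subset B^0_s$. Since $B^m_s$ is a module over $B^m_0$, the difference $\E[\tilde u+\zeta]-\E[\tilde u]$ is an analytic $B^0_s$-valued function of the $Z^J\zeta\in B^4_s$. The proof of Theorem \ref{thm:cauchy} therefore gives a solution $\zeta$ with zero initial data which is admissible in $B^4_s$. By uniqueness, $\tilde u+\zeta$ is the solution found before.

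Admissibility gives $|Z^J\zeta|\leq C_J\varrho^{21/10}$ for all $J$. With the second identity in \eqref{eq:trade} we obtain
\[
\big|\partial_x^\alpha\partial_v^\beta\big(\varrho\,(e^\zeta-1)\big)\big|\leq C_{\alpha\beta}\,\varrho^{31/10-|\beta|}.
\]
So $L-e^{\tilde u}g=(y^0)^2e^{\tilde u}\varrho\,(e^\zeta-1)$ and all its $x$-derivatives extend by zero to $C^3$ functions across the cone. On the cone $g^L$ equals the metric of $e^{\tilde u}g$, which is nondegenerate and hence Lorentzian.
\end{proof}

With one more derivative at the light cone, metric initial data can evolve only as in general relativity. The next theorem makes no ansatz for $L$ or for its light cones away from $\Sigma$.

\begin{theorem}\label{thm:rigid}
Let $(M,L)$ be a Finsler spacetime with $\G[L]=0$ which is of class $C^4$ at the light cone, or which obeys the original smoothness axiom. Suppose that $L$ agrees to first order with a Lorentzian metric along a spacelike hypersurface $\Sigma$. Then $L$ agrees to every order along $\Sigma$ with a metric whose Ricci tensor vanishes to every order there. In particular the initial data satisfy the Einstein constraints. If $L$ is analytic on $\mathcal T$, it is a Ricci flat Lorentzian metric on all of $M$.
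\end{theorem}
\begin{proof}
Let $\Sigma=\{t=0\}$ locally. Suppose that for some $n\geq2$ there is a smooth metric $g$ with
\[
L=g+t^nh+O(t^{n+1}),
\]
where $h$ is defined on the timelike vectors over $\Sigma$. For $n=2$ this is the hypothesis.

We first check the regularity of $h$. In the $C^4$ case, $h$ differs from $\partial_t^nL/n!$ by a quadratic form, so it is $C^4$ up to the cone. Under the original axiom, $g^{r/2}$ is smooth up to the cone over $\Sigma$, so $m=r/2$ is an integer. The coefficient of $t^n$ in the smooth function $\pm\tilde L-g^m$ is $m\,g^{m-1}h$. So $g^{m-1}h$ is smooth up to the cone.

Every term of $\G$ contains exactly two $x$-derivatives. At order $t^{n-2}$ the perturbation therefore contributes only through its second time derivative, with coefficients evaluated on $\Sigma$:
\[
0=\G[L]=\G[g]+\tfrac18n(n-1)\,t^{n-2}A(h|_\HH)+O(t^{n-1}).
\]
Here $A$ belongs to the timelike covector $k=dt$, which we may normalize. Hence $\G[g]=O(t^{n-2})$. By \eqref{eq:metric} this gives $\operatorname{Ric}_g=O(t^{n-2})$, and the coefficient of $t^{n-2}$ in $\G[g]$ is the restriction of a quadratic form to $\HH$. Proposition \ref{prop:quad} shows that $h$ is a quadratic form. We absorb $t^nh$ into $g$ and continue by induction.

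If $L$ is analytic, then $\bp_a\bp_b\bp_cL$ vanishes to infinite order over $\Sigma$, and so on the connected set $\mathcal T$. Thus $L$ is a metric, and it is Ricci flat by \eqref{eq:metric}.
\end{proof}

\section{Vacuum solutions}\label{sec:vac}
The metric $g$ in Theorem \ref{thm:cauchy} is not subject to any equation. This has the following consequence.

\begin{corollary}
Near an analytic spacelike hypersurface, the light cones of every analytic Lorentzian metric are those of a vacuum solution of class $C^3$ at the light cone. In this class the initial data of Minkowski space have non-isometric analytic vacuum developments. In particular, $C^4$ cannot be replaced by $C^3$ in Theorem \ref{thm:rigid}, nor $C^3$ by $C^4$ in Theorem \ref{thm:reg}.
\end{corollary}
\begin{proof}
Apply Theorems \ref{thm:cauchy} and \ref{thm:reg} with $f_0=f_1=\varphi_0=0$. For
\[
g=dt^2-(1+t^3)^2dx_1^2-dx_2^2-dx_3^2
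\]
the solution agrees with $\eta$ to first order at $t=0$. This $g$ is the product of a flat plane and a surface which is curved for small $t\neq0$, so it is not conformally flat. Isometries preserve light cones, so the solution is not isometric to Minkowski space on any neighbourhood of $t=0$. If it were of class $C^4$, Theorem \ref{thm:rigid} would make it a Ricci flat metric with Minkowski initial data, and hence flat.
\end{proof}

\begin{corollary}
Let $f_0=\varphi_0=0$ and let $f_1$ be analytic across the cone. The resulting vacuum solution has $P_a\not\equiv0$ over every $x\in\Sigma$ at which $f_1(x,\cdot)$ is not constant. If such a point exists, the solution is neither metric, nor Berwald, nor weakly Landsberg. It inherits every isometry of $g$ which preserves $\Sigma$, the time orientation and $f_1$.
\end{corollary}
\begin{proof}
Over $\Sigma$ we have $C_a=0$, so $P_a=\gamma\,\partial_tC_a=\frac14\gamma\,\bp_a(8-\Delta)f_1$ as in \eqref{eq:lin0}. If this vanishes on a fibre, then $(8-\Delta)(f_1-c)=0$ for a constant $c$. Since $(8-\Delta)\gamma=5\gamma$ and $f_1$ is bounded, the maximum principle gives $|f_1-c|\leq\tau\gamma$ for all $\tau>0$. Thus $f_1=c$. The statement on isometries follows from uniqueness.
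\end{proof}

If $g$ is Ricci flat, the choice $f_1=0$ returns $g$ itself. So every analytic vacuum spacetime of general relativity lies, near $\Sigma$, in a family of exact Finsler vacuum solutions with a free analytic function of six variables. For the Schwarzschild metric and a slice of constant Killing time, the data $f_1=a(r)|v|^2$ with analytic $a\not\equiv0$ give spherically symmetric non-Landsberg vacuum solutions with the Schwarzschild light cones. For a Robertson--Walker metric of any spatial curvature, $f_1=|v|^2$ gives a homogeneous and isotropic non-Landsberg vacuum solution on a time interval.

\section{Conclusion}
What Finsler gravity predicts depends on the regularity demanded at the light cone. With the present definition of Finsler spacetimes, and even with three continuous derivatives there, the light cones can be prescribed freely in space and time. The field equation then determines the rates of the clocks inside the cones. A causal structure found from an ansatz is therefore not a prediction of the equation alone. With four derivatives, or with the original axiom of Pfeifer and Wohlfarth, analytic vacuum solutions with metric initial data are exactly those of general relativity.

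Our existence theorem is local in time. It requires analytic data, quadratic light cones and a small initial anisotropy. Well-posedness for data of finite differentiability, non-quadratic cones, and the evolution of non-metric data within the class $C^4$ remain open.

\end{document}
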